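\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cov}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{B}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\NC}{\mathsf{NC}}

\title{$F$-, $H$- and $M$-Triangles for Framing Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $F{=}H$ correspondence of Ceballos and M\"uhle from $\nu$-associahedra to all framed graphs with an admissible framing, and show that the two triangles do not depend on this framing. We then compute the third of Chapoton's triangles, the $M$-triangle, for every framing lattice. For a class of graphs that includes those of all $\nu$-associahedra and all nonkissing complexes, we determine exactly when the full $F{=}H{=}M$ correspondence holds. This proves a conjecture of M\"uhle and disproves a conjecture of Garver and McConville.
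\end{abstract}

\maketitle

\section{Introduction}

The $\nu$-Tamari lattices \cite{PV} and the $\nu$-associahedra \cite{CPS} belong to a much larger family that comes from flow polytopes. A \emph{framed graph} $G$ is an acyclic directed graph with an ordering of the edges entering and leaving each vertex. It determines a triangulation of its flow polytope \cite{DKK}. The dual graph of this triangulation is the Hasse diagram of the \emph{framing lattice} \cite{vBC}, and the dual complex is the \emph{framingtope} \cite{FCB}. Grid--Tamari lattices and the weak order on permutations are further examples.

To a finite root system of rank $n$, F.~Chapoton attached three polynomials \cite{Ch04,Ch06}:
\begin{itemize}
\item the \emph{$F$-triangle}, which counts faces of the cluster complex;
\item the \emph{$H$-triangle}, which counts antichains of the root poset;
\item the \emph{$M$-triangle}, which records the M\"obius function of the lattice of noncrossing partitions.
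\end{itemize}
He predicted the relations
\[
F(x,y)=x^{n}H\Bigl(\frac{x+1}{x},\frac{y+1}{x+1}\Bigr),\qquad
M(x,y)=(1-y)^{n}H\Bigl(\frac{y(x-1)}{1-y},\frac{x}{x-1}\Bigr),
\]
which are now theorems by the work of C.~Athanasiadis \cite{Ath} and M.~Thiel \cite{Thi}.

C.~Ceballos and H.~M\"uhle proved the first relation for all $\nu$-associahedra \cite[Theorem~1.1]{CM}. A.~Garver and T.~McConville proved it for nonkissing complexes \cite{GM}. In both settings the role of the noncrossing partition lattice is played by the \emph{core label order}, and the second relation has been the subject of conjectures. Garver and McConville conjectured that it holds for every nonkissing complex. M\"uhle conjectured that it holds for the parabolic Tamari lattice of a composition $\alpha$ exactly when at most one part of $\alpha$ exceeds $1$ \cite[Section~5]{Mu21}; see \cite{KM} for $\alpha=(t,1,\dots,1)$. More recently, M.~M\"uller described the core label order of $\nu$-Tamari lattices by noncrossing partitions \cite{Mul}. For paths $\nu$ without consecutive north steps, Ceballos and M\"uller counted its multichains and summed its M\"obius function over the maximal elements \cite{CMul}.

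We define all three triangles for framed graphs. The polynomial $F_G$ counts faces of the framingtope, $H_G$ counts the \emph{brick cliques} of \cite{BC}, and $M_G$ is the $M$-triangle of the core label order. We write $\deg(G)$ for the dimension of the framingtope. The definition of $F_G$ requires a local condition on the edges, which we call \emph{admissibility}. Our first result contains the two $F{=}H$ theorems of \cite{CM} and \cite{GM}.

\begin{theorem}\label{thm:FH}
For every admissible framed graph $G$,
\begin{equation}\label{eq:FH}
F_G(x,y)=x^{\deg(G)}H_G\Bigl(\frac{x+1}{x},\frac{y+1}{x+1}\Bigr).
\end{equation}
Equivalently,
\begin{equation}\label{eq:HF}
H_G(x,y)=(x-1)^{\deg(G)}F_G\Bigl(\frac{1}{x-1},\frac{x(y-1)+1}{x-1}\Bigr).
\end{equation}
Both polynomials are the same for all admissible framings of a given graph.
\end{theorem}

Each brick clique $u$ determines a convex cone $D(u)$ of flows. Let $\varphi_u(t)$ be the sum of $t^{\dim D(u)-\dim\Phi}$ over the faces $\Phi$ of $D(u)$ that contain a strictly positive flow. The next result needs no assumption on the framing.

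\begin{theorem}\label{thm:M}
For every framed graph $G$,
\[
M_G(x,y)=\sum_{u}\bigl(y(x-1)\bigr)^{|u|}\,\varphi_u(-y),
\]
where $u$ runs over the brick cliques of $G$.
\end{theorem}

This formula lets us decide when Chapoton's second relation holds. \emph{Seams}, \emph{merging} vertices and \emph{branching} vertices are defined in Section~\ref{sec:criterion}; they can be read off directly from $G$.

\begin{theorem}\label{thm:criterion}
Let $G$ be an admissible framed graph in which every inner edge has a seam. Then
\begin{equation}\label{eq:MH}
M_G(x,y)=(1-y)^{\deg(G)}H_G\Bigl(\frac{y(x-1)}{1-y},\frac{x}{x-1}\Bigr)
\end{equation}
if and only if no inner edge has two seams and no directed path, possibly of length zero, leads from a merging vertex to a branching vertex.
\end{theorem}

For $\nu$-associahedra we obtain a formula for the $M$-triangle of every $\nu$ (Theorem~\ref{thm:Mnu}). We also find that the correspondence of \cite{CM} extends to $F{=}H{=}M$ precisely when $\deg(\nu)$ equals the number of valleys of $\nu$ (Corollary~\ref{cor:nu}). M\"uhle's conjecture is a special case. For nonkissing complexes we characterize the shapes for which the Garver--McConville conjecture holds (Corollary~\ref{cor:grid}). It fails already for a shape with five interior vertices.

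The proofs apply Euler's relation to convex cones of flows. These cones are analogues of N.~Reading's shards and their intersections \cite{Rea}, which were adapted to nonkissing complexes in \cite{GM}.

Section~\ref{sec:basics} collects what we need about framed graphs, bricks and shards, and Section~\ref{sec:triangles} defines the triangles. The three theorems are proved in Sections~\ref{sec:FH}, \ref{sec:M} and~\ref{sec:criterion}. Section~\ref{sec:applications} returns to the two conjectures.

\section{Basics}\label{sec:basics}

\subsection{Framed graphs}
Let $G$ be a finite acyclic directed multigraph with edge set $E$, one source and one sink. The other vertices are \emph{inner}; they form a set $V$ of size $k$. An edge is \emph{inner} if both its ends are. We assume that every inner vertex has at least two incoming and two outgoing edges. Every framing lattice arises in this way, since an edge that is the only one entering or leaving an inner vertex can be contracted \cite{vBC}.

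A \emph{framing} orders the incoming edges of each inner vertex from bottom to top, and likewise the outgoing edges. An \emph{in-corner} is the gap between two consecutive incoming edges, and an \emph{out-corner} is the gap between two consecutive outgoing edges. We insert the corners into the two orders.

A \emph{route} is a directed path from the source to the sink. Following \cite{BC}, a \emph{brick} $\beta=(a;e_1,\dots,e_m;b)$ is a directed path through inner vertices $v_0,\dots,v_m$, with $m\geq0$, together with an in-corner $a$ of $v_0$ and an out-corner $b$ of $v_m$. It \emph{touches} $v_0,\dots,v_m$.

Consider two routes, or two bricks, through an inner vertex $v$. To compare them in the \emph{past order} at $v$, follow them backwards until they use different incoming edges or in-corners, and compare these. If this never happens, they are tied. The \emph{future order} is defined by going forwards. Two routes are \emph{coherent} if the two orders are not strictly opposite at any common inner vertex. Two bricks are \emph{coherent} if the same holds and they share no corner.

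A \emph{brick clique} is a set $u$ of pairwise coherent bricks. The bricks of $u$ at any vertex are then totally ordered, so $u$ can be drawn on a thickened copy of $G$ without crossings. We write $\Cl(G)$ for the set of brick cliques and $\supp(u)$ for the set of vertices touched by $u$.

\subsection{The framingtope and the framing lattice}
The \emph{flow cone} $\K$ consists of the $f\in\mathbb{R}_{\geq0}^E$ for which inflow equals outflow at every inner vertex. It has dimension $d=|E|-k$, and its relative interior $\K^\circ$ consists of the strictly positive flows. A \emph{face} is a set of pairwise coherent routes. By \cite{DKK}, the cones spanned by the indicator vectors of the faces form a unimodular triangulation of $\K$.

A face is \emph{covering} if its routes use every edge, that is, if its cone meets $\K^\circ$. The covering faces are the cells of the \emph{framingtope} $\Cov(G)$ \cite{FCB}. We put
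\[
\dim(C)=d-|C|,\qquad \deg(G)=\max\{\dim(C)\mid C\in\Cov(G)\}.
\]
Covering faces of dimension $0$ and $1$ are called \emph{chambers} and \emph{walls}. We use two results of \cite{vBC}.
\begin{itemize}
\item The chambers form a semidistributive lattice $\mathcal{L}(G)$, the \emph{framing lattice}, whose cover relations are the pairs of chambers with a common wall. Going up, a route is replaced by one that crosses it from below to above.
\item The chambers containing a face $C$ form an interval $I(C)$ of $\mathcal{L}(G)$.
\end{itemize}

\begin{example}\label{ex:nu}
Let $\nu=E^{a_1}N^{b_1}\cdots E^{a_k}N^{b_k}$, with all exponents positive, be a path from $(0,0)$ to $(m,n)$. Initial north steps and final east steps would change nothing \cite[Section~3]{CM}. The following graph $G_\nu$ is essentially the one in \cite{BGMY}.

Its inner vertices form a directed path $v_1\to\cdots\to v_k$. There is an edge from the source for each column $0,\dots,m$, and an edge to the sink for each row $0,\dots,n$. Column $i\geq1$ enters $v_r$ if the $i$-th east step lies in $E^{a_r}$, and column $0$ enters $v_1$. Row $j-1$ leaves $v_r$ if the $j$-th north step lies in $N^{b_r}$, and row $n$ leaves $v_k$. Inner edges are on top at both ends. Among the other edges, smaller columns and larger rows are higher.

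Routes are then the lattice points weakly above $\nu$ in its bounding rectangle, and coherence is $\nu$-compatibility. The route of the top-left point $(0,n)$ is coherent with all routes and uses all inner edges. It lies in every covering face, because it is the topmost route at each vertex. Hence $\Cov(G_\nu)$ consists of the covering $\nu$-faces of \cite{CM}, and $d=m+n+1$. So $\Cov(G_\nu)$ is the $\nu$-associahedron and $\mathcal{L}(G_\nu)$ is the $\nu$-Tamari lattice.
\end{example}

\subsection{Stacking a flow}
Let $f\in\K$. To each inner vertex $v$ attach an interval $I_v$ whose length is the flow through $v$. Tile it from bottom to top by intervals of length $f(e)$, once for the incoming edges and once for the outgoing edges. Identify the two tiles of each inner edge by a translation. All but finitely many points then travel along a well-defined route.

The points following a given route $R$ form an intersection of intervals whose endpoints are linear in $f$. Call its length $c_R(f)$. The routes with $c_R(f)>0$ form a face $C(f)$, and $f=\sum_R c_R(f)\mathbf{1}_R$. So $f$ lies in the relative interior of the cone of $C(f)$.

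Now let $f\in\K^\circ$. The routes of $C=C(f)$ through a vertex are stacked in an order that is weakly increasing in both the past and the future order. This order therefore depends only on $C$. Follow the boundary between two consecutive routes in both directions, as long as the two routes use the same edge. We call the result a \emph{line}. A line starts at an in-corner or in an edge leaving the source. It ends at an out-corner or in an edge entering the sink. Let $\br(C)=\br(f)$ be the set of lines that run from a corner to a corner. Since lines are disjoint, this is a brick clique.

\begin{lemma}\label{lem:count}
For $C\in\Cov(G)$ we have $|\br(C)|=\dim(C)$.
\end{lemma}
\begin{proof}
Suppose that $s$ edges leave the source. Then $|C|-s$ lines start in these edges. All of them end at out-corners, because the two routes adjacent to a line are distinct. Each out-corner ends exactly one line, and there are $|E|-s-k=d-s$ out-corners. Hence $d-s=|\br(C)|+|C|-s$.
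\end{proof}

\subsection{Shards}
Let $\beta=(a;e_1,\dots,e_m;b)$ be a brick and $f\in\K$. Transport the height of $a$ along $e_1,\dots,e_m$ by the translations above. Let $s_i(f)$ be the resulting height over the lower side of $e_i$, and let $\ell_\beta(f)$ be the final height minus the height of $b$. These are linear forms in $f$. The \emph{shard} of $\beta$ is
\[
D(\beta)=\{f\in\K\mid \ell_\beta(f)=0\text{ and }0\leq s_i(f)\leq f(e_i)\text{ for all }i\}.
\]
For $f\in\K^\circ$, we have $\beta\in\br(f)$ if and only if $f\in D(\beta)$ and all these inequalities are strict. A wall carries a single brick $\beta$ by Lemma~\ref{lem:count}, and the upper of its two chambers lies on the side $\ell_\beta>0$.

For $u\in\Cl(G)$ put
\[
D(u)=\K\cap\bigcap_{\beta\in u}D(\beta),\qquad D^\circ(u)=\{f\in\K^\circ\mid u\subseteq\br(f)\}.
\]
Cutting the thickened graph along the bricks of $u$ produces the \emph{cut graph} $G_u$. An inner vertex or an edge used by $j$ bricks is cut into $j+1$ \emph{pieces}, and each edge piece joins the vertex pieces that it abuts.

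\begin{lemma}\label{lem:cut}
Let $u\in\Cl(G)$. Adding up the pieces of each edge identifies the flow cone of $G_u$ with $D(u)$. This cone has dimension $d-|u|$ and relative interior $D^\circ(u)$. A generic $f\in D^\circ(u)$ satisfies $\br(f)=u$.
\end{lemma}
\begin{proof}
The graph $G_u$ is acyclic. No corner is used twice, so every vertex piece has an incoming and an outgoing edge. Hence $G_u$ has strictly positive flows. Stacking such a flow gives an element of $D^\circ(u)$. Conversely, the widths of the pieces between the lines are linear and positive on $D^\circ(u)$, and they give the inverse map.

Thus $D^\circ(u)$ is nonempty. It is defined by the strict versions of the inequalities for $D(u)$, so it is the relative interior of $D(u)$, and we may pass to closures. Each brick adds one more vertex piece than edge pieces, which gives the dimension. Finally, flows with $|\br(f)|>|u|$ lie in finitely many cones of smaller dimension, by Lemma~\ref{lem:count}.
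\end{proof}

In particular, the forms $\ell_\beta$ with $\beta\in u$ are linearly independent on the span of $\K$. We will also need Euler's relation in the following form.

\begin{lemma}\label{lem:euler}
Let $u\in\Cl(G)$. Let $\Omega$ be a nonempty open convex subset of $D^\circ(u)$ that is a union of relatively open cones of the triangulation. Then $\sum_C(-1)^{\dim(C)-|u|}=1$, where the sum runs over the faces of these cones.
\end{lemma}
\begin{proof}
The Euler characteristic with compact supports is additive. It equals $(-1)^j$ on a relatively open convex set of dimension $j$. Here $\Omega$ has dimension $d-|u|$, and the cone of $C$ has dimension $d-\dim(C)$.
\end{proof}

\section{The $F$-, $H$- and $M$-triangle associated with $G$}\label{sec:triangles}

We call $G$ \emph{admissible} if every inner edge satisfies two conditions:
\begin{itemize}
\item if it is the top edge at its head, then it is the top edge at its tail;
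\item if it is the bottom edge at its tail, then it is the bottom edge at its head.
\end{itemize}
The graphs $G_\nu$ are admissible. So are the grid graphs of Section~\ref{sec:grid}, and the chains of parallel edges, ordered alike at both ends, that give weak orders on multipermutations \cite{FCB}.

For $v\in V$, let $\rho_v$ be the route traced from $v$ by always taking the top incoming edge when going backwards, and the bottom outgoing edge when going forwards. We call $v$ \emph{relevant} for $C\in\Cov(G)$ if $\rho_v\in C$. Let $\Rel(C)$ be the set of relevant vertices and $\rel(C)$ its size. The \emph{$F$-triangle} of an admissible graph is
\[
F_G(x,y)=\sum_{C\in\Cov(G)}x^{\deg(G)-\dim(C)-\rel(C)}\,y^{\rel(C)}.
\]

Let $\beta_v$ be the brick without edges that joins the lowest in-corner of $v$ to its lowest out-corner. A brick clique $u$ has a \emph{return} at $v$ if $\beta_v\in u$ and no other brick of $u$ touches $v$. Let $\ret(u)$ be the number of returns. The \emph{$H$-triangle} is
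\[
H_G(x,y)=\sum_{u\in\Cl(G)}x^{|u|}\,y^{\ret(u)}.
\]

Order $\Cl(G)$ by setting $u\leq w$ if $D(u)\supseteq D(w)$. This is a partial order by Lemma~\ref{lem:cut}. We denote it by $\Psi(G)$ and its M\"obius function by $\mu$. In Section~\ref{sec:M} we show that $\Psi(G)$ is graded by $|u|$ and is isomorphic to the core label order of $\mathcal{L}(G)$. The \emph{$M$-triangle} is
\[
M_G(x,y)=\sum_{u\leq w}\mu(u,w)\,x^{|u|}y^{|w|}.
\]

\begin{proposition}\label{prop:nu}
The polynomials $F_{G_\nu}$ and $H_{G_\nu}$ are the triangles $F_\nu$ and $H_\nu$ of \cite{CM}.
\end{proposition}
\begin{proof}
If $(i,j)$ is the $r$-th valley of $\nu$, then $\rho_{v_r}$ is the point $(0,j)$. In \cite{CM} such a point of $C$ is relevant provided that $C$ has a second point in row $j$. This is automatic: $C$ meets column $i$, and $(i,j)$ is the only point of that column compatible with $(0,j)$. So the $F$-triangles agree.

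The polynomial $H_\nu$ counts the paths weakly above $\nu$ by their valleys and their returns, which are the valleys shared with $\nu$. The in-corners and out-corners of $G_\nu$ correspond to the east and north steps of $\nu$. A brick is thus an east step paired with a later north step. A brick clique is a set of such pairs, with no step used twice, that are nested or disjoint along $\nu$.

Such a matching is determined by the east steps $i_1<\dots<i_r$ and the north steps $j_1<\dots<j_r$ that it uses. These sets occur exactly when, for each $p$, the $i_p$-th east step precedes the $j_p$-th north step. This says that the path with valleys $(i_p,j_p-1)$ lies weakly above $\nu$. Its $p$-th valley is a valley of $\nu$ exactly when those two steps are adjacent in $\nu$. In that case they are matched with each other and enclosed by no other pair, so they form a return of the clique. Every return arises in this way.
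\end{proof}

\begin{example}\label{ex:run}
For $\nu=EENENN$ we have $k=2$, $\deg(G_\nu)=3$, and
\begin{align*}
F_{G_\nu}(x,y)&=14x^3+4x^2y+xy^2+25x^2+4xy+12x+1,\\
H_{G_\nu}(x,y)&=x^3+x^2y^2+2x^2y+6x^2+2xy+6x+1.
\end{align*}
\end{example}

\section{Proof of the $F{=}H$ correspondence}\label{sec:FH}

We deduce Theorem~\ref{thm:FH} from a multivariate identity.

\begin{proposition}\label{prop:multi}
If $G$ is admissible, then
\[
\sum_{C\in\Cov(G)}(x-1)^{\dim(C)}\prod_{v\in\Rel(C)}z_v=\sum_{u\in\Cl(G)}x^{|u|}\prod_{v\in V\setminus\supp(u)}z_v.
\]
\end{proposition}

For $S\subseteq V$ let $\K_S=\{f\in\K^\circ\mid S\subseteq\Rel(C(f))\}$. The condition $c_R(f)>0$ is a finite system of strict linear inequalities, so $\K_S$ is open and convex. It is also a union of relatively open cones of the triangulation.

\begin{lemma}\label{lem:region}
Let $G$ be admissible and $u\in\Cl(G)$. Then $D^\circ(u)$ meets $\K_S$ if and only if $S\cap\supp(u)=\emptyset$.
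\end{lemma}
\begin{proof}
Suppose that $\rho_v\in C(f)$ and that a brick of $\br(f)$ touches $v$. This brick separates two consecutive routes $R<R'$ at $v$, and $R$ is strictly lower than $R'$ in both the past and the future order. But $\rho_v$ is maximal in the past order at $v$, so it is not stacked weakly below $R$. It is minimal in the future order, so it is not stacked weakly above $R'$. This contradiction proves one implication.

For the other, note first that the routes $\rho_v$ are pairwise coherent. Indeed, suppose that $\rho_w$ is strictly lower than another route in the past order at some vertex. Then it has used an incoming edge other than the top one, so it has already passed $w$. It is therefore minimal in the future order at that vertex.

By admissibility, $\rho_v$ uses the top incoming and top outgoing edge at each inner vertex before $v$. It uses the two bottom edges at each inner vertex after $v$. If $v\notin\supp(u)$, then $\rho_v$ lifts to a route of $G_u$, which takes the highest pieces before $v$ and the lowest pieces after $v$.

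Now let $S\cap\supp(u)=\emptyset$, let $f\in D^\circ(u)$, and put $g=\sum_{v\in S}\mathbf{1}_{\rho_v}$. By Lemma~\ref{lem:cut}, $g+\varepsilon f\in D^\circ(u)$ for every $\varepsilon>0$. For small $\varepsilon$, the face $C(g+\varepsilon f)$ contains $C(g)=\{\rho_v\mid v\in S\}$. Hence $g+\varepsilon f\in\K_S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
Replace each $z_v$ by $1+z_v$ and compare the coefficients of $\prod_{v\in S}z_v$. We have to show that
\begin{equation}\label{eq:S}
\sum_{C:\;S\subseteq\Rel(C)}(x-1)^{\dim(C)}=\sum_{u:\;S\cap\supp(u)=\emptyset}x^{|u|}.
\end{equation}
By Lemma~\ref{lem:count}, $(x-1)^{\dim(C)}=\sum_{u\subseteq\br(C)}x^{|u|}(-1)^{\dim(C)-|u|}$. After exchanging the sums, the left side of \eqref{eq:S} becomes
\[
\sum_{u}x^{|u|}\sum_{C}(-1)^{\dim(C)-|u|},
\]
where $C$ runs over the faces whose relatively open cones make up $D^\circ(u)\cap\K_S$. By Lemmas~\ref{lem:euler} and~\ref{lem:region}, the inner sum is $1$ if $S\cap\supp(u)=\emptyset$, and is empty otherwise.
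\end{proof}

The next lemma holds for any framing.

\begin{lemma}\label{lem:support}
We have $H_G(x,y)=\sum_{u}x^{|u|}\bigl(x(y-1)+1\bigr)^{k-|\supp(u)|}$.
\end{lemma}
\begin{proof}
Every brick clique arises uniquely from a clique $u_0$ without returns by adding $\beta_v$ for some of the vertices $v\notin\supp(u_0)$. On either side of the identity, the cliques arising from $u_0$ contribute $x^{|u_0|}(1+xy)^{k-|\supp(u_0)|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
Put $z_v=x(y-1)+1$ for all $v$ in Proposition~\ref{prop:multi}. The right side becomes $H_G(x,y)$ by Lemma~\ref{lem:support}. The left side becomes the right side of \eqref{eq:HF}. Inverting the substitution gives \eqref{eq:FH}.

For the last claim, let $G^S$ be obtained from $G$ by deleting the vertices of $S$, redirecting their incoming edges to the sink, and letting their outgoing edges start at the source. Its brick cliques are those of $G$ that avoid $S$. The case $S=\emptyset$ of \eqref{eq:S} uses only Lemma~\ref{lem:euler}, so it holds for every framed graph. Applying it to each $G^S$ and using Lemma~\ref{lem:support}, we get
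\[
H_G(x,y)=\sum_{S\subseteq V}\bigl(x(y-1)\bigr)^{|S|}\sum_{C\in\Cov(G^S)}(x-1)^{\dim(C)}.
\]
By unimodularity, $G^S$ has $\sum_{C\in\Cov(G^S)}\binom{N-1}{|C|-1}$ strictly positive integer flows of total value $N$. These numbers do not involve the framing, and they determine the number of covering faces of each size. So $H_G$ and $\deg(G)$ do not depend on the framing, and by \eqref{eq:FH} neither does $F_G$.
\end{proof}

\begin{remark}
Admissibility cannot simply be dropped. Take two inner vertices $v,w$ with all in- and out-degrees equal to $2$. Join them by one edge that is the bottom edge at $v$ and the top edge at $w$. Then $\rho_v=\rho_w$, so $F_G$ would have no term linear in $y$. The right side of \eqref{eq:FH} has such terms.
\end{remark}

\section{The $M$-triangle of a framing lattice}\label{sec:M}

In this section the framing is arbitrary.

\subsection{Faces of shard intersections}

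\begin{lemma}\label{lem:components}
Let $f\in\K^\circ\cap D(\beta)$. There is a nonempty set $c\subseteq\br(f)$ such that $D(c)$ is the smallest face of $D(\beta)$ containing $f$, and $\ell_\beta=\sum_{\gamma\in c}\ell_\gamma$ on $\K$.
\end{lemma}
\begin{proof}
Follow $\beta$ in the stacking of $f$, and delete the edges $e_i$ with $s_i(f)\in\{0,f(e_i)\}$. Along a deleted edge we move on its lower or upper side. So we leave its tail at an out-corner or an endpoint of the vertex interval, and we reach its head at an in-corner or an endpoint.

If we meet some $I_v$ at an endpoint, then $v$ is neither the first nor the last vertex of $\beta$, and both adjacent edges are deleted. Every other remaining subpath runs from an in-corner to an out-corner through the interiors of its edges. It is therefore a brick of $\br(f)$. Let $c$ be the set of these bricks; one of them starts at the first corner of $\beta$.

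The sides of the deleted edges connect the last corner of each brick of $c$ to the first corner of the next one. They do so in the stacking of every flow. Hence $\ell_\beta=\sum_{\gamma\in c}\ell_\gamma$. For the same reason, a flow $g$ lies in $D(c)$ if and only if $g\in D(\beta)$ and every inequality that is tight at $f$ is tight at $g$. This describes the smallest face containing $f$.
\end{proof}

Intersecting over $\beta\in u$, we find that for $f\in\K^\circ\cap D(u)$ the smallest face of $D(u)$ containing $f$ is $D(u')$ for some $u'\subseteq\br(f)$. This has three consequences.
\begin{enumerate}
\item[(a)] Every face of $D(u)$ that meets $\K^\circ$ has the form $D(u')$ for a unique $u'\in\Cl(G)$.
\item[(b)] If $\br(f)=w$, then $u\leq w$ if and only if $f\in D(u)$.
\item[(c)] The poset $\Psi(G)$ is graded by $|u|$.
\end{enumerate}
To see (c), let $u<w$ and $\br(f)=w$. If $u\subset w$, add a brick of $w$ to $u$. Otherwise $f$ lies on a facet of $D(u)$, and we use (a) and (b). In both cases we find $u'$ with $u<u'\leq w$ and $|u'|=|u|+1$.

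\begin{proof}[Proof of Theorem~\ref{thm:M}]
Write $u\ll u'$ if $D(u')$ is a face of $D(u)$. Fix $w\in\Cl(G)$ and $f\in\K^\circ$ with $\br(f)=w$. By (a) and (b), the cliques $u'$ with $u\ll u'\leq w$ correspond to the faces of $D(u)$ that contain $f$. By Euler's relation, the alternating count of these faces is $1$ if $f$ lies in the relative interior of $D(u)$, and $0$ otherwise. Thus
\[
\sum_{u':\;u\ll u'\leq w}(-1)^{|u'|-|u|}=\begin{cases}1&\text{if }u\subseteq w,\\0&\text{otherwise.}\end{cases}
\]
Multiply by $(x-1)^{|u|}$ and sum over $u$. This gives
\[
\sum_{u'\leq w}\ \sum_{u\ll u'}(-1)^{|u'|-|u|}(x-1)^{|u|}=x^{|w|}.
\]
By M\"obius inversion,
\[
\sum_{u\leq w}\mu(u,w)\,x^{|u|}=\sum_{u\ll w}(-1)^{|w|-|u|}(x-1)^{|u|}.
\]
Now multiply by $y^{|w|}$, sum over $w$, and use (a).
\end{proof}

\begin{remark}
For classical noncrossing partitions, $\ll$ is an order introduced by Belinschi and Nica \cite{BN}. Biane and Josuat-Verg\`es extended it to finite Coxeter groups and related it to the cluster complex \cite{BJV}.
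\end{remark}

\subsection{The core label order}
In a finite semidistributive lattice, label each cover relation $T'\lessdot T$ by the least element $j$ with $j\vee T'=T$. The labels are exactly the join-irreducible elements, and perspective cover relations have the same label. Let $T_\downarrow$ be the meet of $T$ and its lower covers. The \emph{core label order} compares elements $T$ by inclusion of the sets of labels occurring in $[T_\downarrow,T]$; see \cite{Mu19}.

Let $\Down(T)$ be the set of bricks on the walls between a chamber $T$ and its lower covers. That $\Down$ is a bijection onto $\Cl(G)$ is announced in \cite{BC}, and the correspondence between covering faces and intervals is the subject of \cite{FCB}. We include proofs of what we need.

\begin{proposition}\label{prop:clo}
The map $\Down$ is an isomorphism from the core label order of $\mathcal{L}(G)$ to $\Psi(G)$.
\end{proposition}
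\begin{proof}
\emph{Step 1: the ends of $I(C)$.}
Let $C\in\Cov(G)$, let $C(f)=C$, and put $w=\br(C)$. Near $f$, each hyperplane $\ell_\gamma=0$ with $\gamma\in w$ is covered by walls with brick $\gamma$. By Lemma~\ref{lem:components}, no wall through $f$ meets the orthant where all these $\ell_\gamma$ are positive. So near $f$ this orthant is a chamber $T^+$. It has no upper cover in $I(C)$, so it is the top of $I(C)$. Its walls through $C$ carry the bricks of $w$. In the same way, the negative orthant gives the bottom $T^-$ of $I(C)$.

\emph{Step 2: the label of a wall depends only on its brick.}
Two walls with brick $\beta$ are connected, inside the convex set $D^\circ(\beta)$, through faces $C$ with $\br(C)$ of the form $\{\beta,\gamma\}$. For such $C$, the Hasse diagram of $I(C)$ is a cycle. By Step~1, the two walls with brick $\beta$ at $C$ are cover relations $T^-\lessdot T_1$ and $T_2\lessdot T^+$, with $T_1$ and $T_2$ on opposite sides of the cycle. They are perspective, so they have the same label $j_\beta$.

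\emph{Step 3: the intersection $C_T$ of $T$ with its lower covers is covering.}
Let $R$ be the route of $T$ opposite a lower wall with brick $\beta=(a;\dots;b)$. Stack a flow in the interior of $T$, close to a generic point of that wall. Since $\ell_\beta>0$, the route $R$ fills the band between the line starting at $a$, which is above it, and the line ending at $b$, which is below it. As $\br(T)=\emptyset$, the first line continues to the sink and the second comes from the source.

So on each of its edges, $R$ has a line from an in-corner directly above it or a line from the source directly below it. On a given edge, a line can serve at most one route in this way. An edge with $p$ routes carries only $p-1$ lines, so at least one of its routes lies in $C_T$.

\emph{Step 4: $\Down$ is bijective.}
By Steps~1 and~3, the map $C\mapsto(T^+,\br(C))$ is a bijection from $\Cov(G)$ to the pairs $(T,A)$ with $A\subseteq\Down(T)$. For $w\in\Cl(G)$, Lemma~\ref{lem:euler} now gives
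\[
|\Down^{-1}(w)|=\sum_T\ \sum_{w\subseteq A\subseteq\Down(T)}(-1)^{|A|-|w|}=\sum_{C:\;w\subseteq\br(C)}(-1)^{\dim(C)-|w|}=1.
\]
In particular, there are as many join-irreducible elements as bricks. The map $\beta\mapsto j_\beta$ is onto the join-irreducible elements, so it is bijective.

\emph{Step 5: the label sets.}
Let $w=\Down(T)=\br(C_T)$, and write $I(C_T)=[T^-,T]$. This interval contains $T_\downarrow$. If $T_\downarrow\neq T^-$, then $T_\downarrow$ lies above an atom of the interval, and so $j_\gamma\leq T_\downarrow$ for some $\gamma\in w$ by Step~1. This is impossible, because $j_\gamma$ is not below the lower cover of $T$ with brick $\gamma$. Hence $[T_\downarrow,T]=I(C_T)$.

The cover relations in this interval are the walls containing $C_T$. Each shard is the union of the cones of the walls carrying its brick. So the bricks of these walls are the $\beta$ whose shard contains the cone of $C_T$. By (b), these are the $\beta$ with $D(\beta)\supseteq D(w)$. Since $D(w)$ is the intersection of $\K$ with these shards, inclusion of label sets is reverse inclusion of the cones $D(w)$.
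\end{proof}

Reversing all orders of the framing dualizes $\mathcal{L}(G)$ and preserves the shards. So $M_G$ does not depend on which of the two orientations of the lattice is used.

\section{Proof of the $H{=}M$ criterion}\label{sec:criterion}

The upper side of an inner edge is a \emph{seam} if the edge is not the top edge at either of its ends. The lower side is a \emph{seam} if the edge is not the bottom edge at either end.

An inner vertex $v$ is \emph{merging} if one of the following holds:
\begin{itemize}
\item $v$ has at least three incoming edges;
\item both incoming edges of $v$ are inner, and at least two in-corners belong to vertices strictly upstream of $v$.
\end{itemize}
\emph{Branching} vertices are defined in the same way, using outgoing edges, out-corners and downstream vertices.

Throughout this section, $G$ is admissible and every inner edge has a seam. Put $X=y(x-1)$ and treat $X$ and $y$ as independent variables. By Theorem~\ref{thm:M} and Lemma~\ref{lem:support}, identity \eqref{eq:MH} reads
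\begin{equation}\label{eq:compare}
\sum_uX^{|u|}\varphi_u(-y)=(1-y)^{\deg(G)-k}\sum_uX^{|u|}(1-y)^{\delta(u)},
\end{equation}
where $\delta(u)=|\supp(u)|-|u|$. We therefore compare $\varphi_u(t)$ with $(1+t)^{\delta(u)}$.

\subsection{The strip graph}
Fix $u\in\Cl(G)$. An edge of $G_u$ is a \emph{middle piece} if it lies between two bricks. It is a \emph{seam piece} if it lies between a brick and a seam. All other edges of $G_u$, including the uncut edges of $G$, are \emph{firm}.

\begin{lemma}\label{lem:firm}
If $f\in D(u)\cap\K^\circ$, then every firm edge has positive flow.
\end{lemma}
\begin{proof}
This is clear for uncut edges. Consider the highest piece of a cut edge $e$ whose upper side is not a seam. By admissibility, $e$ is the top edge at its tail $v$. If the piece has flow zero, then some brick meets $I_v$ at its upper endpoint. This point is not a corner, so the brick arrives along the upper side of the top incoming edge of $v$. That edge is again the top edge at its own tail. Repeating the argument, we never reach the first corner of the brick, which is absurd. For lowest pieces, follow the brick forwards instead.
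\end{proof}

A middle piece is the only edge leaving its tail and the only edge entering its head. Contracting all middle pieces thus gives a graph $\Gamma_u$ whose flow cone is still $D(u)$. Apart from the source and the sink, it has two kinds of nodes.
\begin{itemize}
\item A \emph{strip} is a maximal path of vertex pieces lying between the same two bricks.
\item An \emph{outer node} is an uncut vertex, or the highest or lowest piece of a cut vertex. It has a firm incoming edge and a firm outgoing edge.
\end{itemize}
The \emph{entrance} and \emph{exit} of a node are its sets of incoming and outgoing edges. Such a set is \emph{narrow} if it consists of a single seam piece. A node is \emph{narrow} if its entrance or its exit is.

We use the standard description of the faces of a flow cone \cite{Hil}. They correspond, through their vanishing edges, to the edge sets $Z$ such that for every node, $Z$ contains the entrance if and only if it contains the exit. The codimension of the face is $|Z|$ minus the number of nodes with entrance and exit in $Z$.

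Suppose now that every inner edge has exactly one seam. Then every edge of $G$ has a firm piece. By Lemma~\ref{lem:firm}, the faces counted by $\varphi_u$ are exactly those for which $Z$ consists of seam pieces. Moreover,
\begin{equation}\label{eq:delta}
\#\{\text{seam pieces}\}-\#\{\text{strips}\}=\delta(u).
\end{equation}
Indeed, let $n_v$ and $n_e$ count the bricks of $u$ at $v$ and on $e$, and sum only over the vertices and edges in use. There is one seam piece for each edge in use. There are $\sum(n_v-1)-\sum(n_e-1)$ strips, and $\sum n_v-\sum n_e=|u|$.

If the entrance or exit of a node is a single seam piece, then the flow on that piece is determined by the other edges at the node. Contracting the piece merges the node into a neighbour. This preserves acyclicity, the flow cone and the firm edges.

\begin{lemma}\label{lem:lower}
Suppose that every inner edge has exactly one seam. The coefficient of $t$ in $\varphi_u(t)$ is at least $\delta(u)$ plus the number of strips that are not narrow.
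\end{lemma}
\begin{proof}
Perform the contractions just described until no narrow node is left. When a narrow node is merged into a neighbour, one edge of the neighbour is replaced by a nonempty set of edges. So a neighbour that was not narrow does not become narrow. Hence the number of contractions is at most the number of narrow strips. In the final graph, each remaining seam piece $p$ gives a facet with $Z=\{p\}$. The claim follows from \eqref{eq:delta}.
\end{proof}

\begin{lemma}\label{lem:good}
Suppose that every inner edge has exactly one seam, and that no directed path leads from a merging vertex to a branching vertex. Then $\delta(u)\geq0$ and $\varphi_u(t)=(1+t)^{\delta(u)}$ for all $u$.
\end{lemma}
\begin{proof}
Consider a strip that begins at a vertex $v$ that is not merging. Its two bricks cannot arrive by the two incoming edges of $v$, since they would then start at two different in-corners upstream. So one of them starts at the unique in-corner of $v$, and the other arrives by an edge $e$. The entrance is the piece of $e$ next to that corner. The far side of $e$ is not a seam, so the near side is one, and the entrance is narrow. Symmetrically, a strip that ends at a vertex that is not branching has a narrow exit.

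Let $U$ be the set of inner vertices reachable from a merging vertex, including the merging vertices themselves. Call a strip \emph{early} if it begins outside $U$, and \emph{late} otherwise. An early strip has a narrow entrance, which comes from an outer node or an early strip. A late strip ends in $U$, so it has a narrow exit, which leads to an outer node or a late strip.

Contracting the entrance of an early strip changes only the exit of the node that absorbs it. Contracting the exit of a late strip changes only the entrance of the node that absorbs it. The properties above therefore persist, and we can remove all strips one after another.

By \eqref{eq:delta}, exactly $\delta(u)$ seam pieces remain. Every remaining node has a firm edge in its entrance and in its exit. So every set $Z$ of remaining seam pieces gives a face of codimension $|Z|$.
\end{proof}

\begin{lemma}\label{lem:bad}
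If a directed path $P$ leads from a merging vertex $v$ to a branching vertex $w$, then some clique of two bricks has a strip that is not narrow.
\end{lemma}
\begin{proof}
We build two bricks that enclose a strip along $P$. If $v$ has at least three incoming edges, start the bricks at two different in-corners of $v$. The entrance then contains an uncut edge.

Otherwise $v$ has two inner incoming edges, and we send one brick along each, so that the entrance has two elements. If these edges have different tails, start the bricks at in-corners of the tails. If they have the same tail $v'$, then $v'$ has two in-corners, or it has one in-corner and an inner incoming edge. So we can start the bricks at different in-corners of $v'$, or start one at $v'$ and the other one edge earlier. We then assign them to the two edges so that they do not cross at $v'$.

Construct the two ends after $w$ symmetrically. Join the lower beginning to the lower end and the upper beginning to the upper end along $P$. Since $G$ is acyclic, the parts before $v$ do not meet the parts after $w$. The two bricks are thus coherent, and neither end of the strip along $P$ is narrow.
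\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $G$ satisfies the stated conditions. By Lemma~\ref{lem:good}, $|u|\leq|\supp(u)|\leq k$ for all $u$. The clique $\{\beta_v\mid v\in V\}$ has $k$ elements, so $\deg(G)=k$ by Lemmas~\ref{lem:count} and~\ref{lem:cut}. Now \eqref{eq:compare} holds term by term, by Lemma~\ref{lem:good}.

Conversely, assume \eqref{eq:compare}. Setting $X=0$ gives $\deg(G)=k$. Let $m(u)$ be the coefficient of $t$ in $\varphi_u(t)$. Expanding in powers of $y$ and comparing the linear terms, we get
\begin{equation}\label{eq:linear}
\sum_{|u|=r}\bigl(m(u)-\delta(u)\bigr)=0\qquad\text{for every }r.
\end{equation}

If $u$ is a single brick, then $\Gamma_u$ has only outer nodes. Each seam piece can therefore vanish on its own. It gives a facet that meets $\K^\circ$, because the other piece of its edge stays positive. So $m(u)$ is at least the number of seams along the brick, whereas $\delta(u)$ is its number of edges. Every inner edge lies on some brick. Hence \eqref{eq:linear} for $r=1$ shows that no inner edge has two seams.

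Now Lemma~\ref{lem:lower} applies. Together with \eqref{eq:linear}, it shows that every strip of every clique is narrow. By Lemma~\ref{lem:bad}, no path leads from a merging vertex to a branching vertex.
\end{proof}

\section{Revisiting $\nu$-associahedra and nonkissing complexes}\label{sec:applications}

\subsection{$\nu$-associahedra}
Let $\nu=E^{a_1}N^{b_1}\cdots E^{a_k}N^{b_k}$ be as in Example~\ref{ex:nu}. By Proposition~\ref{prop:clo}, $M_\nu=M_{G_\nu}$ is the $M$-triangle of the core label order of the $\nu$-Tamari lattice. Each inner edge of $G_\nu$ has exactly one seam, namely its lower side.

Let $\NC(\nu)$ be the set of noncrossing partitions of the lattice points of $\nu$ in which every arc starts at a point followed by an east step and ends at a point preceded by a north step. Here an \emph{arc} joins two consecutive elements of a block, and $\rk(\pi)$ is the number of arcs of $\pi$. This is a variant of the model in \cite{Mul,CMul}. A \emph{peak} of $\nu$ is a point preceded by a north step and followed by an east step. Let $p(\pi)$ be the number of blocks of $\pi$ that consist only of peaks and lie strictly beneath an arc.

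\begin{theorem}\label{thm:Mnu}
For every $\nu$,
\[
M_\nu(x,y)=\sum_{\pi\in\NC(\nu)}\bigl(y(x-1)\bigr)^{\rk(\pi)}(1-y)^{p(\pi)}.
\]
\end{theorem}
\begin{proof}
View a brick as a pair of steps, as in Proposition~\ref{prop:nu}. Replace it by the arc from the start of its east step to the end of its north step. This is a bijection $u\mapsto\pi$ from $\Cl(G_\nu)$ to $\NC(\nu)$ with $|u|=\rk(\pi)$.

Inner edges correspond to peaks, and seam pieces correspond to the peaks strictly beneath an arc. Each arc that lies beneath another one determines a strip, between it and the arc immediately above it. All strips arise in this way. If the lower arc starts at a peak, then the entrance of the strip is the seam piece of that peak. Otherwise the entrance contains an uncut edge. The same holds for the exit and the end of the arc.

So a set $Z$ of seam pieces defines a face if and only if it is a union of blocks counted by $p(\pi)$. The codimension is $|Z|$ minus the number of arcs in these blocks, which is the number of these blocks. Hence $\varphi_u(t)=(1+t)^{p(\pi)}$, and Theorem~\ref{thm:M} applies.
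\end{proof}

\begin{corollary}\label{cor:nu}
The following are equivalent:
\begin{enumerate}
\item[(i)] $M_\nu(x,y)=(1-y)^{\deg(\nu)}H_\nu\bigl(\frac{y(x-1)}{1-y},\frac{x}{x-1}\bigr)$;
\item[(ii)] $\deg(\nu)$ equals the number $k$ of valleys of $\nu$;
\item[(iii)] there are no $i\leq j$ with $a_i\geq2$ and $b_j\geq2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The vertex $v_i$ is merging if and only if $a_i\geq2$, and branching if and only if $b_i\geq2$. So (i) and (iii) are equivalent by Theorem~\ref{thm:criterion}, and its proof shows that (i) implies (ii). Suppose that (iii) fails for $i\leq j$. Pair the first step of $E^{a_i}$ with the last step of $N^{b_j}$, and add the $k$ bricks $\beta_v$. This is a clique with $k+1$ elements, so (ii) fails.
\end{proof}

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a composition. Its parabolic Tamari lattice is the $\nu$-Tamari lattice of $N^{\alpha_1}E^{\alpha_1}\cdots N^{\alpha_r}E^{\alpha_r}$ \cite{CFM}, and its $H$-triangle in \cite{Mu21} is $H_\nu$. Here $k=r-1$, $a_i=\alpha_i$ and $b_i=\alpha_{i+1}$. So (iii) says that at most one part of $\alpha$ exceeds $1$.

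M\"uhle's identity is (i) with the exponent $r-1$ in place of $\deg(\nu)$. This makes no difference. Under (iii) the two exponents agree. Conversely, the identity with exponent $k$ yields \eqref{eq:linear}, and hence (iii). \emph{This proves M\"uhle's conjecture.}

\begin{example}
The path of Example~\ref{ex:run} belongs to $\alpha=(2,1,2)$. With $X=y(x-1)$, Theorem~\ref{thm:Mnu} gives
\[
M_\nu(x,y)=1+4X+8X^2+X^3+(1-y)(4X+X^2).
\]
This agrees with the polynomial computed in \cite{Mu21}. Since $\deg(\nu)=3$ and $k=2$, relation (i) fails.
\end{example}

\subsection{Nonkissing complexes}\label{sec:grid}
A \emph{shape} $\lambda$ is a finite induced subgraph of $\mathbb{Z}^2$, with edges directed south and east. A vertex is \emph{interior} if its four neighbours lie in $\lambda$. A \emph{segment} is a directed path of interior vertices, possibly a single vertex.

Form $G_\lambda$ from the edges that have an interior end, gluing their non-interior tails into a source and their non-interior heads into a sink. Place horizontal edges above vertical ones. Then $G_\lambda$ is admissible, and each inner edge has exactly one seam. Coherent routes are nonkissing paths, and $\mathcal{L}(G_\lambda)$ is the Grid--Tamari lattice up to duality.

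The covering faces are the faces that contain all straight routes. Deleting these routes leaves the reduced nonkissing complex, which is a $(k-1)$-sphere \cite{GM}; in particular $\deg(G_\lambda)=k$. In the language of \cite{GM}, the $\rho_v$ are the initial paths, brick cliques are nonfriendly sets of segments, and returns are isolated lazy segments. So $F=F_{G_\lambda}$ and $H_{G_\lambda}$ are the triangles of \cite{GM}. The shard intersection order of \cite{GM} is shown there to be the core label order, so its $M$-triangle is $M_{G_\lambda}$, with the variables exchanged.

In our notation, the conjecture of Garver and McConville \cite[Conjecture~6.4 of the arXiv version]{GM} states that
\begin{equation}\label{eq:GM}
M_{G_\lambda}(-y/x,-x)=(1-y)^kF\Bigl(\frac{x+y}{1-y},\frac{y}{1-y}\Bigr).
\end{equation}

\begin{corollary}\label{cor:grid}
Identity \eqref{eq:GM} holds if and only if no segment leads from a vertex whose north and west neighbours are interior to a vertex whose south and east neighbours are interior. If the interior vertices form a $p\times q$ rectangle, it holds if and only if $\min(p,q)\leq2$.
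\end{corollary}
\begin{proof}
By \eqref{eq:HF}, identity \eqref{eq:MH} is equivalent to
\[
M_{G_\lambda}(x,y)=(xy-1)^kF\Bigl(\frac{1-y}{xy-1},\frac{1}{xy-1}\Bigr).
\]
For each face $\tau$ of a $(k-1)$-sphere we have $\sum_{\sigma\supseteq\tau}(-1)^{|\sigma|}=(-1)^k$. Expanding $F(-1-x,-1-y)$ therefore gives $F(-1-x,-1-y)=(-1)^kF(x,y)$. With this symmetry, the substitution $(x,y)\mapsto(-y/x,-x)$ turns the displayed identity into \eqref{eq:GM}.

A vertex of $G_\lambda$ is merging exactly when its north and west neighbours are interior. It is branching exactly when its south and east neighbours are interior. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

The computer verification reported in \cite{GM} covers the shapes whose interior fits into a $2\times3$ rectangle. All of these satisfy the condition.

\begin{example}
Let $\lambda=\{(i,j)\mid |i|+|j|\leq2\}$. Its five interior vertices form a cross, whose centre is both merging and branching. Let $u$ consist of the horizontal and the vertical segment through three vertices. Its only strip has two seam pieces in its entrance and two in its exit. So $\varphi_u(t)=1+4t+4t^2+t^3$, the face polynomial of the cone over a square, while $\delta(u)=3$.

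For every other clique, all strips are narrow and can be contracted into outer nodes. Hence the left side of \eqref{eq:MH} minus the right side equals
\[
-y^3(1-y)(x-1)^2.
\]
For instance, the coefficient of $x^2y^3$ is $-161$ on the left and $-160$ on the right.
\end{example}

Theorem~\ref{thm:M} holds for all framings, but the proof of Theorem~\ref{thm:criterion} uses that every inner edge has a seam. Without this assumption the terms of \eqref{eq:linear} can have both signs, and we do not know a criterion.

\begin{question}
Which framed graphs that are not admissible, or that have an inner edge without a seam, satisfy \eqref{eq:MH}?
\end{question}

\end{document}
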